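\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Lifting higher cluster tilting objects]{Lifting and non-lifting of cluster tilting objects in generalized higher cluster categories}
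\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a homologically smooth, connective, $(m+2)$-Calabi-Yau dg algebra with finite-dimensional $H^0A$. By the theorem of Amiot and Guo, each silting object of $\per A$ gives an $m$-cluster tilting object in the generalized $m$-cluster category. We show that the converse holds for objects having a resolution of length at most $(m+1)/2$ by the image of $A$. For every $m\geq 4$ and every field, we show that the next length already allows $m$-cluster tilting objects which come from no silting object at all. This disproves the liftability conjecture of Hanihara and Iyama. For even $m\geq 6$, we also construct two such dg algebras which have equivalent cluster categories but are not derived equivalent.
\end{abstract}

\maketitle

\section{Introduction}

The cluster category of an acyclic quiver was introduced in \cite{BMRRT}. Amiot \cite{Am} (for $m=1$) and Guo \cite{Guo} (for all $m\geq1$) extended the construction to homologically smooth, connective, $(m+2)$-Calabi-Yau dg algebras $A$ with finite-dimensional $H^0A$. Their theorem says that the quotient $\C_A$ of $\per A$ by the dg modules with finite-dimensional homology is Hom-finite and $(m+1)$-Calabi-Yau, and that the image $T$ of $A$ is an $m$-cluster tilting object. More generally, each silting object of $\per A$ gives an $m$-cluster tilting object \cite[Section 5]{IY}.

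The strongest conceivable form of this theorem would say that these are all the $m$-cluster tilting objects. For $m=1$ this is true, by a result of Keller and Nicol\'as (see \cite{IY}), and the silting object can be chosen in the fundamental domain. Hanihara and Iyama \cite{HI} showed that for $m\geq2$ one may have to leave the fundamental domain. They call $A$ \emph{liftable} if each $m$-cluster tilting object comes from some silting object, and they conjecture that every $A$ as above is liftable.

A related question is whether $\C_A$ remembers $A$. The dg enhancement of $\C_A$ together with $T$ determines $A$, and the resulting correspondence is now well understood \cite{KL,To,Ha}. If $A$ is liftable, then the enhancement alone determines $A$ up to derived equivalence \cite{HI}. For categories with finitely many indecomposable objects, a derived equivalence theorem of this kind is proved in \cite{BHH}.

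In this article we find the range in which the converse of the theorem of Amiot and Guo holds. In section 2 we state the main theorem and prove its positive part: an $m$-cluster tilting object lifts if it has a resolution of length $\ell\leq (m+1)/2$ by objects of $\add T$. This part is a dg counterpart of a theorem of Iyama on cluster tilting modules \cite[Section 5.3]{Iy}, where the same bound appears. Our main contribution is what happens beyond the bound.

In section 3 we realize certain categories $\C_A$ as singularity categories of graded symmetric algebras, and we obtain new $m$-cluster tilting objects from a twist functor. The functor is a graded version of the stable autoequivalences of Dugas \cite{Du}, which were generalized by Li and Liu \cite{LL}. Dugas' observation that such autoequivalences of local algebras need not come from derived equivalences is the model for our examples. In section 4 we show that, for each $m\geq4$, lifting fails at the first length above the bound. Hence the conjecture of Hanihara and Iyama is false. In section 5 we show that, for even $m\geq6$, the dg category $\C_A$ does not even determine the triangulated category $\per A$.

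We do not decide whether all $A$ are liftable when $m=2$ or $m=3$. Our examples also leave open the conjecture of \cite{HI} that all basic cluster tilting objects of $\C_A$ have the same number of summands.

\section{Lifting of higher cluster tilting objects}

Let $k$ be a field, $D=\Hom_k(-,k)$ and $m\geq1$. Modules are right modules. For a dg $k$-algebra $A$, we write $\D(A)$ for its derived category, $\per A$ for the thick subcategory generated by $A$, and $\pvd A$ for the subcategory of objects with finite-dimensional total homology. We consider the following conditions $(\star)$:
\begin{itemize}
\item[a)] $A$ lies in $\per A^e$, where $A^e=A^{op}\otimes_kA$;
\item[b)] $H^iA=0$ for $i>0$;
\item[c)] $H^0A$ is finite-dimensional;
\item[d)] $\RHom_{A^e}(A,A^e)\simeq A[-m-2]$ in $\D(A^e)$.
\end{itemize}
An object $U$ of a triangulated category is \emph{$m$-cluster tilting} if $\add U$ consists exactly of the objects $L$ with $\Hom(U,L[i])=0$ for $1\leq i\leq m$. This is the convention of \cite{Guo}; in \cite{HI} such objects are called $(m+1)$-cluster tilting. An object $P$ of $\per A$ is \emph{silting} if $\Hom(P,P[i])=0$ for $i>0$ and $\thick P=\per A$.

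\begin{thm}[{\cite{Am}, \cite[Section 2]{Guo}}]\label{AG}
Suppose that $A$ satisfies $(\star)$. Then $\per A$ is Hom-finite, contains $\pvd A$ and is stable under the truncations of the standard $t$-structure $(\D^{\leq0},\D^{\geq1})$. We have
\begin{equation}\label{CY}
\Hom(N,Y)\simeq D\Hom(Y,N[m+2])\qquad(N\in\pvd A,\ Y\in\per A).
\end{equation}
The category $\C=\C_A=\per A/\pvd A$ is Hom-finite and $(m+1)$-Calabi-Yau. If $\pi:\per A\to\C$ is the projection, then $T=\pi A$ is $m$-cluster tilting, with endomorphism algebra $H^0A$.
\end{thm}

We endow $\C_A$ with its dg enhancement as a dg quotient. Conditions a) and d) are invariant under dg Morita equivalence. So if $P$ is silting, then $\REnd(P)$ satisfies $(\star)$, and $\pi P$ is $m$-cluster tilting. We say that $U$ \emph{lifts} if $\add U=\add\pi P$ for some silting object $P$. For $0\leq\ell\leq m$, put
\[
\F_\ell=\add A*\add A[1]*\cdots*\add A[\ell],\qquad
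\C_\ell=\add T*\add T[1]*\cdots*\add T[\ell],
\]
where $*$ denotes the class of extensions. Thus $\F_m$ is the fundamental domain, and $\C_m=\C$. Our main result is the following.

\begin{thm}\label{main}
Let $k$ be any field.
\begin{itemize}
\item[1)] Suppose that $A$ satisfies $(\star)$ and that $2\ell\leq m+1$. Then $\pi$ induces a bijection from the isomorphism classes of silting objects in $\F_\ell$ onto those of $m$-cluster tilting objects in $\C_\ell$.
\item[2)] Let $m\geq4$, and let $\ell=\lfloor(m+3)/2\rfloor$ be the least integer with $2\ell>m+1$. There is a dg algebra $A$ satisfying $(\star)$ such that $\C_\ell$ contains an $m$-cluster tilting object which does not lift. If $m\geq6$, one can take $H^0A=k$.
\item[3)] Let $m\geq6$ be even. There are dg algebras $A$ and $A'$ satisfying $(\star)$ such that the dg enhancements of $\C_A$ and $\C_{A'}$ are quasi-equivalent, but there is no $k$-linear triangle equivalence between $\per A$ and $\per A'$.
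\end{itemize}
\end{thm}

For $m=1$, part 1) covers the whole of $\C$. For $m=2,3$ we have $\lfloor(m+3)/2\rfloor=m$, and the polynomial dg algebras in two variables studied in \cite{HI} show that the bijection of part 1) fails for $\ell=m$. So the bound in part 1) is optimal for all $m\geq2$. Part 2) says more, since it excludes lifts anywhere in $\per A$.

In the rest of this section, $A$ satisfies $(\star)$. Let $\G_\ell$ be the class of objects $Y\in\per A$ with $\Hom(Y,\D^{\leq-\ell-1})=0$. It is stable under extensions and under $[-1]$, and $\F_\ell\subset\D^{\leq0}\cap\G_\ell$. The next lemma is a variant of the computation behind the fundamental domain in \cite{Am,Guo,IY}.

\begin{lem}\label{hom}
Let $X\in\per A\cap\D^{\leq0}$ and $Y\in\G_\ell$. The map
\[
\Hom(X,Y[i])\longrightarrow\Hom_\C(\pi X,\pi Y[i])
\]
is injective if $\ell+i\leq m+1$, and bijective if $\ell+i\leq m$.
\end{lem}

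\begin{proof}
If $X'\to X$ has its cone in $\pvd A$, then $\tau_{\leq-r}X\to X$ factors through it for $r\gg0$. Hence the target of our map is the colimit of the spaces $\Hom(\tau_{\leq-r}X,Y[i])$. Put $N=\tau_{>-r}X\in\pvd A\cap\D^{\leq0}$. There is an exact sequence
\[
\Hom(N,Y[i])\to\Hom(X,Y[i])\to\Hom(\tau_{\leq-r}X,Y[i])\to\Hom(N,Y[i+1]).
\]
By \eqref{CY}, the space $\Hom(N,Y[j])$ is dual to $\Hom(Y,N[m+2-j])$, which vanishes if $\ell+j\leq m+1$.
\end{proof}

\begin{cor}\label{trunc}
If $P$ is silting, then $\REnd(P)$ is quasi-isomorphic via $\pi$ to $\tau_{\leq0}\REnd_\C(\pi P)$.
\end{cor}

\begin{proof}
Replace $A$ by $\REnd(P)$, and take $X=Y=A$ and $\ell=0$.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{main}]
We have $\ell\leq m$. By Lemma \ref{hom}, the functor $\pi:\F_\ell\to\C_\ell$ is fully faithful. It is dense by induction on $\ell$: an object of $\C_\ell$ is the cone of a morphism from an object of $\C_{\ell-1}$ to an object of $\add T$, and this morphism lifts. It remains to show that $X\in\F_\ell$ is silting whenever $U=\pi X$ is $m$-cluster tilting.

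\smallskip
Step 1. \emph{We have $\Hom(X,X[i])=0$ for $i>0$.}

For $i>\ell$ this holds because $X\in\G_\ell$. For $1\leq i\leq\ell$ we have $\ell+i\leq m+1$, so the space embeds into $\Hom_\C(U,U[i])=0$.

\smallskip
Step 2. \emph{We have $A\in\thick X$.}

Put $Y_0=A[\ell]$, and form triangles
\[
Y_{j+1}\longrightarrow X_j\longrightarrow Y_j\longrightarrow Y_{j+1}[1]\qquad(0\leq j<m)
\]
in which $X_j\to Y_j$ is a right $\add X$-approximation. By induction, $Y_j$ lies in $\G_\ell$ and $\Hom(X,Y_j[i])=0$ for $i>0$. By Lemma \ref{hom}, the map $\Hom(X,Y_j[i])\to\Hom_\C(U,\pi Y_j[i])$ is bijective for $i\leq0$. In particular, $\pi X_j\to\pi Y_j$ is a right $\add U$-approximation. The long exact sequences then give $\Hom_\C(U,\pi Y_j[i])=0$ for $1\leq i\leq j\leq m$. Hence $\pi Y_m$ lies in $\add U$.

So there is a morphism $f:X'\to Y_m$, with $X'\in\add X$, such that $\pi f$ is invertible. Its cone $Z$ lies in $\pvd A$. The map $\Hom(X,f[i])$ is bijective for $i\leq0$ by Lemma \ref{hom}, and for $i>0$ because its source and target vanish. Thus $\Hom(X,Z[i])=0$ for all $i$. By \eqref{CY}, we also have $\Hom(Z,X[i])=0$ for all $i$.

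The composition $A[\ell]\to Y_m[m]\to Z[m]$ has its cone in $\thick X$, so it is a split epimorphism. Therefore $Z$ is a shift of a summand of $A$, and $D\Hom(Z,Z)\simeq\Hom(Z,Z[m+2])=0$. So $Z=0$, and $A$ lies in $\thick X$.
\end{proof}

\section{Generalized higher cluster categories associated to graded symmetric algebras}

From now on, $n=m+2$. We view graded algebras and modules as dg algebras and modules with zero differential. For graded modules, $\Hom$ and $\End$ contain the homogeneous maps of all degrees, and we use the Koszul sign rule.

\begin{defn}\label{adm}
Let $E=\bigoplus_{i\geq0}E^i$ be a graded algebra. Put $E_+=\bigoplus_{i>0}E^i$ and $S=E/E_+$. We call $E$ \emph{admissible} if
\begin{itemize}
\item[(i)] $E$ is finite-dimensional and indecomposable as an algebra, and $E^0=ke_1\times\cdots\times ke_r$;
\item[(ii)] there is a linear form $\tr$ on $E$, vanishing outside $E^n$, such that $(a,b)\mapsto\tr(ab)$ is non-degenerate and graded symmetric;
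\item[(iii)] the space $\Hom_{\D(E)}(S,S[i])$ is finite-dimensional for each $i$.
\end{itemize}
\end{defn}

By (ii), we have $E\simeq DE[-n]$ as bimodules. Put $S_i=e_iS$. Let $\D^b(E)$ be the thick subcategory of $\D(E)$ generated by $S$. It contains all finite-dimensional dg modules, because $E_+$ is nilpotent. We put
\[
\C_E=\D^b(E)/\per E,\qquad A_E=\End_E(p),
\]
where $p$ is the reduced bar resolution of $S$ over $E^0$. The dg algebra $A_E$ is quasi-isomorphic to the graded dual of the bar construction $\bigoplus_{j\geq0}(E_+[1])^{\otimes j}$, with tensor products over $E^0$. This has the following consequences.
\begin{itemize}
\item $A_E$ has no homology in positive degrees.
\item $H^0A_E$ is a quotient of the completed path algebra of the quiver given by $E^1$. In particular, each $S_i$ has a local endomorphism algebra.
\item An arrow of degree $d$ from $i$ to $j$ in the quiver of $E$ gives a nonzero morphism $S_i\to S_j[1-d]$.
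\item Condition (iii) holds if $E^1\otimes_{E^0}E^1=0$, since the bar construction is then finite-dimensional in each degree.
\end{itemize}

The next proposition is an instance of the known Koszul duality between symmetric and Calabi-Yau algebras; compare \cite{VdB}, \cite[Lemma 3.8]{HK}, \cite{BCL} and \cite{To}. We include a proof, since we need the conditions $(\star)$ for $A_E$ without any topology.

\begin{prop}\label{koszul}
If $E$ is admissible, then $A=A_E$ satisfies $(\star)$. The functor $\Hom_E(p,-)$ induces equivalences $\D^b(E)\to\per A$ and $\per E\to\pvd A$. Hence it induces an equivalence $\C_E\to\C_A$, compatible with the dg enhancements, which takes $S$ to $T$.
\end{prop}

\begin{proof}
Conditions b) and c), and the equivalence $\D^b(E)\to\per A$, are clear. Since $E\simeq DE[-n]$, the objects $e_iE[n]$ are sent to the $r$ simple $H^0A$-modules. These generate $\pvd A$, which gives the second equivalence.

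Put $G=\Hom_k(p,p)$. It carries commuting actions of $E^e$ and $A^e$, and it is quasi-isomorphic to $p\otimes_kDp$. Consider the functor
\[
H=\RHom_{E^e}(-,G):\D(E^e)^{op}\longrightarrow\D(A^e).
\]
By adjunction, $H(E)\simeq\Hom_E(p,p)=A$. The action map $A^e\to H(G)$ induces the K\"unneth map in homology. This map is bijective: it is dual to the K\"unneth isomorphism for Tor, and the complex $p\otimes_EDp\simeq DA$ has homology which is bounded below and finite-dimensional in each degree. Therefore $H$ is fully faithful on $\thick G$ and takes it to $\per A^e$.

Over $E^e$, the module $G$ is quasi-isomorphic to the sum of the simple modules. So $E$ lies in $\thick G$, and a) follows. Finally, we have isomorphisms
\begin{align*}
\RHom_{A^e}(A,A^e)&\simeq\RHom_{E^e}(G,E)\simeq\RHom_{E^e}(G,DE)[-n]\\
&\simeq D(p\otimes_EDp)[-n]\simeq\Hom_E(p,p)[-n].
\end{align*}
They are compatible with the actions of $A$ on the two copies of $p$. This proves d).
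\end{proof}

We use this proposition to identify $\D^b(E)$ with $\per A_E$ and $S$ with $A_E$. Filtering a module by degree, we see that
\begin{equation}\label{width}
Y[a]\in\F_\ell\quad\text{if $Y$ is concentrated in degrees } a-\ell,\ldots,a
\end{equation}
for a finite-dimensional graded $E$-module $Y$.

The following criterion is a graded form of the usual one for stable equivalences of Morita type.

\begin{lem}\label{morita}
Let $E$ and $E'$ be admissible. Let $N$ be a finitely generated graded projective $E'$-module whose shifts generate all graded $E'$-modules. Let $E\to\End_{E'}(N)$ be an injective morphism of graded algebras whose cokernel $Q$ is a projective $E$-bimodule. Then $N^\vee=\Hom_{E'}(N,E')$ is projective over $E$, and $-\otimes_EN$ induces a quasi-equivalence between the dg enhancements of $\C_E$ and $\C_{E'}$.
\end{lem}

\begin{proof}
The right $E$-module $N^\vee$ is a summand of a sum of shifts of $\End_{E'}(N)\simeq E\oplus Q$, so it is projective. Since $N\simeq D(N^\vee)[-n]$ and $E$ is self-injective, $N$ is projective as a left $E$-module. Hence the dg functor $L=-\otimes_EN$ and its right adjoint $\Theta=\Hom_{E'}(N,-)$ preserve quasi-isomorphisms, finite-dimensional modules and perfect modules. They induce an adjoint pair between $\C_E$ and $\C_{E'}$.

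For a finite-dimensional dg module $M$, the unit $M\to\Theta LM$ has cone $M\otimes_EQ\in\per E$. So $L:\C_E\to\C_{E'}$ is fully faithful.

Each object of $\C_{E'}$ is an extension of an object of $\ker\Theta$ by an object of the image of $L$. There are no nonzero morphisms from the image to the kernel, and by the Calabi-Yau property there are none in the other direction. So $\C_{E'}$ is the product of these two subcategories.

Each simple $E'$-module is indecomposable in $\C_{E'}$, so it lies in one factor. By Lemma \ref{hom}, the morphisms given by the arrows of $E'$ remain nonzero in $\C_{E'}$. Since $E'$ is indecomposable, all the simple modules lie in the same factor. They generate $\C_{E'}$, and $\C_E\neq0$. Thus $\ker\Theta=0$.
\end{proof}

For a graded subalgebra $R\subset E$, put $R^\perp=\{e\in E:\tr(eR)=0\}$. This is an $R$-subbimodule, and $\omega=E/R^\perp$ is isomorphic to $DR[-n]$. The next theorem is our version of the twists of \cite{Du,LL}.

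\begin{thm}\label{twist}
Let $E$ be admissible. Let $R\subset E$ be a self-injective graded subalgebra containing $E^0$. Suppose that $\tr(R)=0$ and that $R^\perp/R$ is a projective $R$-bimodule. Let $I$ be the kernel of the multiplication $\mu:E\otimes_RE\to E$.
\begin{itemize}
\item[1)] The map $E\to\End_E(I)$ is injective. Its cokernel is the projective $E$-bimodule $\Hom_R(E,E\otimes_R(R^\perp/R))$.
\item[2)] The functor $\Phi=-\otimes_EI$ induces a quasi-equivalence of the dg enhancement of $\C_E$ with itself.
\item[3)] The module $J=\Phi(S)=E_+/R_+E$ is an $m$-cluster tilting object of $\C_E$.
\end{itemize}
\end{thm}

\begin{proof}
The factors of the filtration $R\subset R^\perp\subset E$ are projective over $R$ on each side, and hence so is $E$. As a right module, $I$ is isomorphic to $(E/R)\otimes_RE$. Since $E/R$ maps onto $\omega$, the module $I$ is a projective generator up to shifts.

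For an $R$-bimodule $M$, put $K(M)=\Hom_R(E,E\otimes_RM)$. This is an exact functor to $E$-bimodules. It takes $Re_i\otimes_ke_jR$ to $Ee_i\otimes_k\Hom_R(E,e_jR)$. The second factor is an injective, hence projective, $E$-module. So $K$ preserves projective bimodules.

The map $\mu$ splits as a map of right modules. Therefore $\End_E(I)$ is the only homology of the endomorphism complex of the two-term complex given by $\mu$. This endomorphism complex is
\[
E\otimes_RE\longrightarrow E\oplus K(E)\longrightarrow K(R).
\]
On $K(R)\subset K(E)$, the second map is the identity up to sign. Dividing by the resulting acyclic subcomplex leaves
\[
E\otimes_RE\longrightarrow E\oplus K(E/R).
\]
Let $\lambda:E\to\omega$ be the projection. The composite of the last map with the projection onto $K(\omega)$ is, up to sign,
\[
a\otimes b\longmapsto(e\mapsto a\otimes\lambda(be)).
\]
This composite is bijective. Indeed, $b\mapsto\lambda(b\,\cdot\,)$ is the isomorphism $E\to\Hom_R(E,\omega)=DE[-n]$, and $E$ is projective over $R$. We conclude that
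\[
\End_E(I)\simeq E\oplus K(R^\perp/R).
\]
The identity of $E\otimes_RE$ corresponds to the map $e\mapsto e\otimes1$, which lies in $K(R)$. So the map $E\to\End_E(I)$ is the inclusion of the first summand. This proves 1), and 2) follows from Lemma \ref{morita}.

Since $\mu$ also splits as a map of left modules, $\Phi(S)$ is the kernel of the map from $S\otimes_RE=E/R_+E$ to $S$. Now 3) follows from 2), Proposition \ref{koszul} and Theorem \ref{AG}.
\end{proof}

As a graded $E^0$-bimodule, the module $J$ is given by
\begin{equation}\label{J}
J\simeq\bigl(S\otimes_R(R^\perp/R)\bigr)\oplus(S\otimes_R\omega).
\end{equation}

\section{Higher cluster tilting objects which do not lift}

We prove part 2) of Theorem \ref{main}. For $m\geq5$ we use local algebras and the following lemma.

\begin{lem}\label{local}
In the situation of Theorem \ref{twist}, suppose that $E^0=k$, that $R=k[x]/(x^2)$ with $\deg x=2$, and that the inclusion $R\to E$ has a retraction of graded algebras. Suppose that $\dim J>1$ and that $J$ is concentrated in degrees $a-\ell,\ldots,a$, where $\ell<m$. Then $U=J[a]$ lies in $\C_\ell$ and does not lift.
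\end{lem}

\begin{proof}
We have $U\in\C_\ell$ by \eqref{width}. Since $T$ is $m$-cluster tilting, it follows that
\begin{equation}\label{gap}
\Hom_\C(T,U[i])=0\qquad(1\leq i\leq m-\ell).
\end{equation}
The silting object $S$ is indecomposable. By \cite[Theorem 2.26]{AI}, every basic silting object is then a shift of $S$. So if $U$ lifts, we have $U\simeq T[j]$ for some $j$.

The graded algebra $\bigoplus_i\Hom_{\D(R)}(k,k[i])$ is a polynomial algebra on a generator of degree $-1$. It is a retract of $\bigoplus_i\Hom_{\D(E)}(S,S[i])$. By Lemma \ref{hom}, we get $\Hom_\C(T,T[i])\neq0$ for all $i\leq0$. By Calabi-Yau duality, the same holds for all $i\geq m+1$. Since $m-\ell\geq1$, equation \eqref{gap} forces $0\leq j\leq\ell$.

Thus $J[a]$ and $S[j]$ both lie in $\F_\ell$, on which $\pi$ is fully faithful. So they are isomorphic in $\D(E)$. This contradicts $\dim J>1$.
\end{proof}

Two of our examples are of the following form. Let $R$ be a finite-dimensional self-injective graded algebra and $P$ a finite-dimensional graded projective $R$-bimodule. Let $B=R\oplus P$ be the square-zero extension, and let
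\begin{equation}\label{triv}
E=B\oplus DB[-n],\qquad\tr(b,f)=f(1),
\end{equation}
be the trivial extension of $B$. Condition (ii) of Definition \ref{adm} holds, and $\tr(R)=0$. Moreover,
\[
R^\perp/R\simeq P\oplus DP[-n].
\]
This bimodule is projective, because $R^e$ is self-injective.

\begin{example}[$m\geq6$]\label{big}
Choose an integer $c$ with $2\leq c\leq(n-4)/2$. Let $R=k[x]/(x^2)$ with $\deg x=2$, and let $P=RwR$ be the free bimodule on a generator $w$ of degree $c$. Define $E$ by \eqref{triv}. It has dimension $12$, and $R$ is a retract of it. The bimodule $R^\perp/R$ is free on two generators, of degrees $c$ and $n-c-4$. We have $E^0=k$ and $E^1=0$. So $E$ is admissible and $H^0A_E=k$.

By \eqref{J}, the module $J$ has a basis of five elements, of degrees
\[
c,\quad c+2,\quad n-c-4,\quad n-c-2,\quad n-2.
\]
Now take $c=\lfloor n/2\rfloor-2$. Then Lemma \ref{local} applies with
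\[
\ell=n-2-c=\lfloor(m+3)/2\rfloor<m.
\]
This proves part 2) of Theorem \ref{main} for $m\geq6$.
\end{example}

\begin{example}[$m=5$]
Suppose first that $k$ contains an element $s$ with $s^2-s+1=0$. Then $s^3=-1$ and $s+s^{-1}=1$. Let
\[
F=k\langle w,u\rangle/(w^3,\ u^2,\ uw-s^{-1}wu),\qquad\deg w=1,\quad\deg u=3.
\]
Let $\sigma$ be the automorphism of $F$ with $\sigma(w)=sw$ and $\sigma(u)=-su$. Define $\delta:F\to F$ by
\[
\delta(w)=u,\qquad\delta(u)=0,\qquad\delta(fg)=\sigma(f)\delta(g)+\delta(f)g.
\]
This is well defined. Indeed, $\delta(w^2)=wu$ and $\delta(w^3)=(s+s^{-2})w^2u=0$, and the other two relations are sent to multiples of $u^2$.

The equalities $\sigma\delta+\delta\sigma=0$ and $\delta^2=0$ hold on $w$ and $u$, hence on $F$. So in the Ore extension defined by $xf=\sigma(f)x+\delta(f)$, we have $x^2f=\sigma^2(f)x^2$. Its quotient by $x^2$ is therefore an algebra $E=F\oplus Fx$ of dimension $12$. It is generated by $w$ and $x$, and it is graded by $\deg x=2$.

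Let $\tr$ be the coefficient of $w^2ux$, which spans $E^7$. Since $7$ is odd, graded symmetry involves no signs, and it suffices to check it on the generators. The space $E^6$ is spanned by $wux$, and $E^5$ by $w^2u$ and $ux$. We have
\[
wux\cdot w=w\cdot wux,\qquad x\cdot w^2u=-s^3w^2ux=w^2u\cdot x,\qquad x\cdot ux=0=ux\cdot x.
\]
So the form is symmetric. It vanishes on $F\times F$ and pairs $F$ perfectly with $Fx$, so it is non-degenerate.

To check condition (iii), note that $E$ is a free left module over $V=k[w]/(w^3)$ with basis $1,x,u,ux$. Put $M=k\otimes_VE$. The complex $\RHom_E(M,k)\simeq\RHom_V(k,k)$ has two-dimensional homology in each degree $\leq0$ and no other homology. The kernel of $M\to k$ is an iterated extension of $k[-2]$, $k[-3]$ and $k[-5]$. Put $h_i=\dim H^iA_E$. The long exact sequence gives
\[
h_i\leq2+h_{i+1}+h_{i+2}+h_{i+4}.
\]
By descending induction, all the $h_i$ are finite. Thus $E$ is admissible.

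The subalgebra $R=k\oplus kx$ is a retract of $E$, by the map sending $w$ and $u$ to zero. The quotient $R^\perp/R$ has the basis
\[
w,\ \ wx,\ \ xw=swx+u,\ \ xwx=ux,
\]
\[
w^2,\ \ w^2x,\ \ xw^2=s^2w^2x+wu,\ \ xw^2x=wux.
\]
So it is the free bimodule on $w$ and $w^2$. By \eqref{J}, the module $J$ has a basis in degrees $1,2,3,4,5$. Lemma \ref{local} applies with $\ell=4$, as required.

If $k$ does not contain such an element $s$, then $k'=k(s)$ is a separable extension of $k$ (in characteristic $3$ one can take $s=-1\in k$). We construct $A$ over $k'$ and view it as a dg $k$-algebra. It still satisfies $(\star)$, because $A^{op}\otimes_{k'}A$ is a direct factor of $A^{op}\otimes_kA$. The notions of silting and cluster tilting object do not depend on the ground field.
\end{example}

\begin{example}[$m=4$]
Let $R$ have the basis $e_1,e_2,x_1,x_2$, with
\[
x_1=e_1x_1e_2,\quad x_2=e_2x_2e_1,\quad x_1x_2=x_2x_1=0,\quad\deg x_1=1,\quad\deg x_2=2.
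\]
This algebra is self-injective. Let $W$ be the $R^0$-bimodule with $e_1We_2=k^2$ in degree $1$, with $e_2We_1=k^2$ in degree $2$, and with no other components. Put $P=R\otimes_{R^0}W\otimes_{R^0}R$, and define $E$ by \eqref{triv} with $n=6$. The degrees of a basis of $B$ are
\[
e_1Be_1,\ e_2Be_2:\ 0,3,3,3,3;\qquad e_1Be_2:\ 1,1,1,4,4;\qquad e_2Be_1:\ 2,2,2,5,5.
\]
It follows that $E^0=R^0$ and $E^1=e_1E^1e_2$. So $E$ is admissible, and $\Hom_{\D(E)}(S_2,S_1)=0$. The same list gives
\begin{equation}\label{cartan}
\sum_d(-1)^d\dim e_iE^de_j=-6\,\delta_{ij}.
\end{equation}

We have $R^\perp/R\simeq P\oplus P$. By \eqref{J}, the graded composition factors of $J_i=\Phi(S_i)$ are
\[
J_1:\ S_2[-1]^{4},\ S_1[-3]^{4},\ S_2[-4];\qquad
J_2:\ S_1[-2]^{4},\ S_2[-3]^{4},\ S_1[-5].
\]
Put $X_1=S_1[-1]$ and $X_2=S_2$. The object $X=X_1\oplus X_2$ is silting, because $\Hom_{\D(E)}(S_2,S_1)=0$. Hence $\Phi(X)=J_1[-1]\oplus J_2$ is $4$-cluster tilting in $\C_E$. It is concentrated in degrees $2,\ldots,5$. So $\Phi(X)[5]$ lies in $\C_3$, by \eqref{width}.

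Suppose that it lifts. Then there is a silting object $X'=X'_1\oplus X'_2$ with $\pi X'_i\simeq\Phi(\pi X_i)$. By Corollary \ref{trunc} and Theorem \ref{twist}, the dg algebras $\REnd(X)$ and $\REnd(X')$ are quasi-isomorphic, compatibly with their two idempotents. So there is a $k$-linear triangle autoequivalence $\Psi$ of $\D^b(E)$ with $\Psi X_i\simeq X'_i$.

The functor $\Psi$ preserves $\per E=\pvd A_E$. Indeed, this subcategory consists of the objects $Y$ such that $\bigoplus_i\Hom(Z,Y[i])$ is finite-dimensional for all $Z$. By \eqref{cartan}, the Euler form on $K_0(\per E)$ is $-6$ times the standard form in the basis $[e_1E],[e_2E]$. So $\Psi$ permutes the classes $\pm[e_iE]$.

In the free abelian group $K_0(\D^b(E))=\Z[S_1]\oplus\Z[S_2]$ we have $[e_iE]=-6[S_i]$. Hence $\Psi$ also permutes the classes $\pm[S_i]$. In $K_0(\C_E)=(\Z/6\Z)^2$, the class $[\Psi X_1]$ is therefore one of the classes $\pm[S_i]$. But it equals
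\[
[\Phi X_1]=-[J_1]=4[S_1]+3[S_2].
\]
This contradiction completes the proof of part 2) of Theorem \ref{main}.
\end{example}

\section{Equivalent higher cluster categories from inequivalent dg algebras}

We prove part 3) of Theorem \ref{main}. The idea is to add a vertex to $E$ along a module $Y$, and to compare the result with the one obtained from $\Phi(Y)$. It is in the spirit of the constructions of stable equivalences by Liu and Xi \cite{LX}.

Let $n\geq8$ be even, and let $E$ be the algebra of Example \ref{big} with $c=2$. All degrees in this section are even, so no signs occur. Let $Y$ be a finite-dimensional graded $E$-module, concentrated in even degrees between $2$ and $n-2$. Its dual $Y^*=\Hom_E(Y,E)\simeq DY[-n]$ is concentrated in the same range. We assume:
\begin{itemize}
\item[($\dagger$)] the maps which factor through a projective module form a complement of $k\cdot\mathrm{id}$ in $\End_E(Y)$.
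\end{itemize}
Define
\[
E^Y=\begin{pmatrix}E&Y^*\\ Y&k\oplus(Y\otimes_EY^*)\end{pmatrix}.
\]
This is the algebra of the Morita context given by the evaluation $Y^*\times Y\to E$ and the canonical map $Y\times Y^*\to Y\otimes_EY^*$, with a unit adjoined in the lower corner. We denote its diagonal idempotents by $e_1$ and $e_2$.

\begin{lem}\label{ext}
The algebra $E^Y$ is admissible, and $\dim e_2E^Ye_2=1+\dim\End_E(Y)$.
\end{lem}

\begin{proof}
The components of $E^Y$ of degrees $0$ and $1$ are $k\times k$ and $0$. Since $Y\neq0$, conditions (i) and (iii) hold. Extend $\tr$ by $\tr(y\otimes f)=\tr(f(y))$, and by zero on $e_2$, $Y$ and $Y^*$. The resulting bilinear form is symmetric. It is non-degenerate on $E$ and pairs $Y$ perfectly with $Y^*$.

The formula $(g,y\otimes f)\mapsto\tr(f(gy))$ defines a perfect pairing between $\End_E(Y)$ and $Y\otimes_EY^*$. This gives the dimension of the corner $e_2E^Ye_2$. Let $\rho:e_2E^Ye_2\to\End_E(Y)$ be the action map. It takes $Y\otimes_EY^*$ onto the space of maps which factor through a projective module, so it is surjective by ($\dagger$).

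Suppose that $t\in e_2E^Ye_2$ is orthogonal to the whole corner. Pairing it with $Y\otimes_EY^*$ gives $\rho(t)=0$. So $t\in Y\otimes_EY^*$, by ($\dagger$). Since $\rho$ is surjective, $t$ is orthogonal to all of $\End_E(Y)$. Hence $t=0$.
\end{proof}

The module $Y=k[-2]$ satisfies our assumptions. We claim that $J$ does too. It is concentrated in even degrees between $2$ and $n-2$ by Example \ref{big}. By Theorem \ref{twist}, we have $\End_E(I)=E\oplus Q$, where $Q$ is a free bimodule of rank two. Adjunction gives
\[
\End_E(J)\simeq\Hom_E(k,k\otimes_E\End_E(I))=\Hom_E(k,k)\oplus\Hom_E(k,k\otimes_EQ).
\]
The module $k\otimes_EQ$ is free of rank two. So the second summand has dimension $2$, and its elements correspond to maps factoring through the projective module $k\otimes_EQ\otimes_EI$. The identity of $J$ does not factor through a projective module, since $0<\dim J<\dim E$. Thus ($\dagger$) holds for $J$, and $\dim\End_E(J)=3$.

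\begin{prop}\label{equiv}
Put $\Lambda=E^{k[-2]}$ and $\Lambda'=E^J$. The dg enhancements of $\C_\Lambda$ and $\C_{\Lambda'}$ are quasi-equivalent.
\end{prop}

\begin{proof}
Put $Y=k[-2]$ and $M=I[2]$, so that $J=Y\otimes_EM$. Let $M^\vee=\Hom_E(M,E)$ and
\[
Z=\End_E(M)=M\otimes_EM^\vee=E\oplus Q.
\]
By Lemma \ref{morita}, the right $E$-module $M^\vee$ is projective. Hence
\[
J^*=\Hom_E(Y,M^\vee)=M^\vee\otimes_EY^*.
\]
Consider the graded projective $\Lambda'$-module
\[
N=(M\otimes_Ee_1\Lambda')\oplus e_2\Lambda',
\]
which is a generator up to shifts. With all tensor products taken over $E$, we have
\[
\End_{\Lambda'}(N)=\begin{pmatrix}Z&M\otimes J^*\\ J\otimes M^\vee&k\oplus(J\otimes J^*)\end{pmatrix}
=\begin{pmatrix}Z&Z\otimes Y^*\\ Y\otimes Z&k\oplus(Y\otimes Z\otimes Y^*)\end{pmatrix}.
\]
The evaluation $J^*\times J\to E$ is given by $(g\otimes f,\,y\otimes v)\mapsto g(f(y)v)$. So the products in the last matrix algebra are induced by the product of $Z$ and the evaluation $Y^*\times Y\to E$.

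The inclusion $E\to Z$ therefore induces an injective morphism of graded algebras $\Lambda\to\End_{\Lambda'}(N)$. Its cokernel is
\[
\begin{pmatrix}Q&Q\otimes Y^*\\ Y\otimes Q&Y\otimes Q\otimes Y^*\end{pmatrix}
=\Lambda e_1\otimes_EQ\otimes_Ee_1\Lambda,
\]
which is a projective $\Lambda$-bimodule. We conclude by Lemma \ref{morita}.
\end{proof}

\begin{proof}[Proof of part 3) of Theorem \ref{main}]
Put $A=A_\Lambda$ and $A'=A_{\Lambda'}$. By Lemma \ref{ext} and Propositions \ref{koszul} and \ref{equiv}, they satisfy $(\star)$ and have quasi-equivalent dg cluster categories.

As in the case $m=4$ above, a $k$-linear triangle equivalence $\per A\to\per A'$ would restrict to an equivalence $\per\Lambda\to\per\Lambda'$. It would then induce an isometry of the Euler forms on the Grothendieck groups. Since all degrees are even, these forms are given by the Cartan matrices
\[
\begin{pmatrix}12&1\\1&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}12&5\\5&4\end{pmatrix}.
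\]
Both have determinant $23$. The first form represents $2$. The second does not, because $12a^2+10ab+4b^2=2$ is equivalent to $23a^2+(5a+4b)^2=8$, which has no integer solution. So there is no such equivalence.
\end{proof}

\end{document}
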